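\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boxtimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tS}{\widetilde{\mathfrak S}}
\newcommand{\tA}{\widetilde{\mathfrak A}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Self-extensions of spin modules]
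{Self-extensions of irreducible spin modules of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C25, 20C30, 20C08, 17B67}
\keywords{spin module, self-extension, quiver Hecke superalgebra, perfect basis}

\begin{abstract}
We prove that, in characteristic $p\ge5$, an irreducible spin module of a double cover of a symmetric or alternating group has no nonsplit self-extension unless it is self-associate. This is the spin counterpart of the Kleshchev--Martin conjecture, and the exception cannot be removed. We deduce it by showing that every nonsplit self-extension of a simple supermodule over the level one cyclotomic quiver Hecke superalgebra of type $A^{(2)}_{2\ell}$, $\ell\ge2$, is odd and has degree $2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Kleshchev--Martin conjecture is the assertion that irreducible modules of symmetric groups have no self-extensions in odd characteristic; see \cite{GKM22,Mor25} for its history and for results on it. The subject of this paper is the corresponding problem for the spin modules of the double covers $\tS_n$ and $\tA_n$.

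Here the literal analogue is false: self-extensions can already be read off from M\"uller's Brauer trees for blocks of weight one \cite{Mu03}. The problem is therefore to find the correct vanishing statement. To our knowledge, the available information is confined to special blocks, such as those of weight one and the RoCK blocks described by Kleshchev and Livesey \cite{KL22}. We know of no printed conjecture or result covering all blocks.

Let $\kk$ be an algebraically closed field of characteristic $p$. The \emph{associate} $D^{\rm a}$ of a module $D$ is $D\otimes\mathrm{sgn}$ for $G=\tS_n$, and is the conjugate of $D$ by an odd element for $G=\tA_n$. Our main result (Theorem \ref{th:groups}) is as follows. Let $p\ge5$, and let $D$ be an irreducible spin $\kk G$-module in a block of weight $w$.

\begin{enumerate}
\item[(a)] If $D\not\simeq D^{\rm a}$, then $\Ext^1_G(D,D)=0$.
\item[(b)] In all cases, $\dim\Ext^1_G(D,D^{\rm a})\le w$.
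\end{enumerate}

The hypothesis in (a) is needed for every $n$ divisible by $p$. We do not treat $p=3$, and we do not determine the exact dimension in (b).

By the work of Kang, Kashiwara and Tsuchioka \cite{KKT16}, spin blocks are governed by the cyclotomic quiver Hecke superalgebras $R^{\La_0}(\beta)$ of type $A^{(2)}_{p-1}$. Kang, Kashiwara and Oh \cite{KKO13,KKO14} determined the Grothendieck groups of these superalgebras. The method of \cite{KKO14} keeps track of the parity shift $\Pi$, and controls a simple supermodule by its highest nonzero restriction $E_i^{\max}$, so that the simple supermodules give a strong perfect basis. We apply this method to self-extensions instead of classes in a Grothendieck group. Statement (a) becomes the vanishing of \emph{even} self-extensions (Theorem \ref{th:main}).

The proof studies a counterexample of minimal height, in three steps.

First, a self-extension is detected by its restriction to any vertex of the polytope of weights of subwords. These polytopes come from Tingley and Webster \cite{TW16}; related restrictions appear in \cite{McN15,KL22}. It follows that all words of a minimal counterexample end in the same letter $i$. For symmetric groups, reductions by $E_i^{\max}$ are used in \cite{GKM22}, and the analogue of this conclusion is due to Morotti \cite{Mor25}.

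Second, we reduce to rank two. The odd vertex $0$ now causes the main difficulty. The odd nilHecke algebra has even self-extensions on which all symmetric polynomials in the $x_a^2$ act trivially, and in rank two they can be invisible on the initial part of every vertex restriction. We show that certain \emph{non-extremal} restrictions also produce smaller self-extensions (Proposition \ref{prop:descent}). We then find a nonsplit one as a top exterior power inside an odd Grassmannian (Proposition \ref{prop:wedge}).

Third, the case $i=\ell-1$, where $p=2\ell+1$, survives the analysis in rank two. It is excluded by an argument in the basic representation, which uses that $\La_0$ has level one.

\section{Preliminaries}

\subsection{Quiver Hecke superalgebras}
Let $\kk$ be an algebraically closed field of characteristic different from $2$. Let $\ell\ge2$ and $I=\{0,\dots,\ell\}$. Put $(d_0,\dots,d_\ell)=(1,2,\dots,2,4)$ and $(\al_i|\al_i)=2d_i$. For $i\ne j$, put $(\al_i|\al_j)=-\max(d_i,d_j)$ if $|i-j|=1$, and $(\al_i|\al_j)=0$ otherwise. The matrix $a_{ij}=\lan h_i,\al_j\ran=(\al_i|\al_j)/d_i$ has type $A_{2\ell}^{(2)}$. We have $a_{01}=a_{\ell-1,\ell}=-2$, and the other entries for adjacent vertices are $-1$. Let $\mathfrak g$ be the complex Kac--Moody algebra, and let $U^+$ be the enveloping algebra of its positive part. The vertex $0$ is odd and the others are even.

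Set $Q_{ij}(u,v)=Q_{ji}(v,u)=u^{-a_{ij}}-v^{-a_{ji}}$ for $j=i+1$. Set $Q_{ij}=1$ for $|i-j|>1$, and $Q_{ii}=0$. For $\beta\in\sum\Z_{\ge0}\al_i$ of height $n$, the superalgebra $R(\beta)$ \cite[Definition 8.1]{KKO14} is generated by $x_1,\dots,x_n$, by $\tau_1,\dots,\tau_{n-1}$, and by orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^n$ of weight $\beta$. The element $x_ae(\nu)$ has degree $2d_{\nu_a}$ and is odd exactly when $\nu_a=0$. The element $\tau_ae(\nu)$ has degree $-(\al_{\nu_a}|\al_{\nu_{a+1}})$ and is odd exactly when $\nu_a=\nu_{a+1}=0$.

The relations are as follows. Generators on disjoint strands supercommute, $x_ae(\nu)=e(\nu)x_a$, and $\tau_ae(\nu)=e(s_a\nu)\tau_a$. Moreover
\begin{gather*}
(\tau_ax_{a+1}\mp x_a\tau_a)e(\nu)=(x_{a+1}\tau_a\mp\tau_ax_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu),\\
\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),
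\end{gather*}
with the lower sign when $\tau_ae(\nu)$ is odd. Finally, $(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)$ vanishes unless $(\nu_a,\nu_{a+1},\nu_{a+2})=(i,j,i)$ with $|i-j|=1$. In that case it is $e(\nu)$ multiplied by $j-i$ if $a_{ij}=-1$, by $x_a+x_{a+2}$ if $(i,j)=(\ell-1,\ell)$, and by $x_{a+2}-x_a$ if $(i,j)=(0,1)$.

The \emph{flip} is the automorphism which reverses words and sends $x_a$ to $x_{n+1-a}$ and $\tau_a$ to $\pm\tau_{n-a}$. The sign is negative for crossings of two equal even letters. For dominant $\La$, the quotient of $R(\beta)$ by the elements $x_1^{\lan h_{\nu_1},\La\ran}e(\nu)$ is denoted by $R^\La(\beta)$. It is finite-dimensional.

Modules are $\Z$-graded supermodules and, apart from polynomial representations, finite-dimensional. A \emph{shift} of $V$ is a module $q^d\Pi^\epsilon V$. We write $\bt$ for the outer tensor product and $\circ$ for the convolution product. A \emph{word of $V$} is a word $\nu$ with $e(\nu)V\ne0$. The weights of the initial and final segments of such words, including $0$, are the \emph{prefix weights} and \emph{suffix weights} of $V$. Let $\eps_i(V)$ (resp.\ $\eps_i^*(V)$) be the largest $m$ such that $m\al_i$ is a suffix (resp.\ prefix) weight.

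We put $\Res_\eta V=e(\beta-\eta,\eta)V$, a module over $R(\beta-\eta)\otimes R(\eta)$. Its restriction to $R(\beta-\eta)$ is written $E_\eta V$, and $E_i=E_{\al_i}$.

\subsection{Known results}
Numbers of statements in \cite{KKO14} refer to its arXiv version.

\smallskip\noindent
{\bf(P1)} The elements $x_1^{a_1}\cdots x_n^{a_n}\tau_we(\nu)$ form a basis of $R(\beta)$ \cite[Proposition 8.2]{KKO14}. Hence $V\circ V'=\bigoplus_w\tau_w(V\bt V')$, summed over shuffles $w$. A parabolic restriction of a convolution product has the usual Mackey filtration. We use it only when there is a single nonzero term.

\smallskip\noindent
{\bf(P2)} A simple module $D$ satisfies $\End(D)=\kk$ and $D\not\simeq\Pi D$ \cite[Lemma 8.4, Theorem 8.6]{KKO14}. So the simple modules over $R(\beta_1)\otimes R(\beta_2)$ are the outer tensor products of simple modules. Up to shift, the only simple $R(m\al_i)$-module is $L(i^m)=L(i)^{\circ m}$, of dimension $m!$.

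\smallskip\noindent
{\bf(P3)} On $R^\La$-modules, $E_i$ has an exact left adjoint $F_i$. The functor $F_i^m$ is a sum of $m!$ shifts of a functor $F_i^{\{m\}}$. Let $V$ be an $R^\La(\beta)$-module and $\lambda=\lan h_i,\La-\beta\ran$. If $\lambda\ge0$, then
\[
E_iF_iV\simeq(\text{a shift of }F_iE_iV)\oplus\textstyle\bigoplus_{k=0}^{\lambda-1}(\text{$q^{2d_ik}V$, up to parity}).
\]
If $\lambda<0$, then a shift of $F_iE_iV$ is the sum of $E_iF_iV$ and $-\lambda$ shifts of $V$ \cite[Theorems 8.12, 8.13, and \S8.4]{KKO14}.

\smallskip\noindent
{\bf(P4)} The functors $E_i,F_i$ make the complexified Grothendieck group of $\bigoplus_\beta R^\La(\beta)$, with $q$ and $\Pi$ set to $1$, an integrable $\mathfrak g$-module. The part indexed by $\beta$ has weight $\La-\beta$ \cite[Theorem 8.14]{KKO14}. Every $R(\beta)$-module $V$ is an $R^\La(\beta)$-module for large $\La$. Hence
\[
\ch V\colon\ e_{\nu_1}\cdots e_{\nu_n}\longmapsto\dim e(\nu)V
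\]
is a well-defined linear form on $U^+_\beta$.

\subsection{Self-extensions}
A \emph{self-extension} of a simple module $S$, of degree $d$ and parity $\epsilon$, is an exact sequence $0\to q^d\Pi^\epsilon S\to N\to S\to0$. Their classes form a vector space $\Ext^{d,\epsilon}(S)$.

Let $A=\kk[t]/(t^2)$, with $t$ even of degree $d$. An even self-extension of degree $d$ is the same thing as a module $N$ with a commuting free action of $A$ such that $N/tN\simeq S$. \emph{When even self-extensions or their restrictions are decomposed into direct sums, the decomposition is always understood to be $A$-linear.}

\begin{lemma}\label{lem:kun}
Let $S_k$ be a simple $R(\beta_k)$-module $(k=1,2)$. The map
\[
\Ext^{d,\epsilon}(S_1)\oplus\Ext^{d,\epsilon}(S_2)\to\Ext^{d,\epsilon}(S_1\bt S_2),\qquad
(N_1,N_2)\mapsto[N_1\bt S_2]+[S_1\bt N_2]
\]
is bijective. The restriction to $R(\beta_k)$ of the image of $(N_1,N_2)$ is a direct sum of shifts of $N_k$.
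\end{lemma}

\begin{proof}
Self-extensions are derivations $c$ with values in $\End_\kk S_1\otimes\End_\kk S_2$, modulo inner derivations. The class of $c|_{R(\beta_1)}$ lies in $H^1(R(\beta_1),\End_\kk S_1)\otimes\End_\kk S_2$ and supercommutes with $R(\beta_2)$. By (P2) it has the form $[c_1]\otimes1$. After subtracting $c_1\otimes 1$ and an inner derivation, $c$ vanishes on $R(\beta_1)$. Its values on $R(\beta_2)$ then supercommute with $R(\beta_1)$, so they lie in $1\otimes\End_\kk S_2$. This proves surjectivity. The last assertion is clear from this form of $c$, and it implies injectivity.
\end{proof}

\section{Restrictions of self-extensions}

\subsection{Vertices}
A suffix weight $\eta$ of a simple module $D$ is a \emph{vertex} if some real linear form $\theta$ attains its maximum on the suffix weights of $D$ only at $\eta$.

\begin{lemma}\label{lem:vertex}
Let $\eta$ be a vertex of $D$.
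\begin{enumerate}
\item[(i)] $\Res_\eta D\simeq D_1\bt D_2$ is simple, and $D$ is the unique simple quotient of $D_1\circ D_2$.
\item[(ii)] Restriction gives an injection $\Ext^{d,\epsilon}(D)\to\Ext^{d,\epsilon}(D_1)\oplus\Ext^{d,\epsilon}(D_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a simple submodule $D_1\bt D_2$ of $\Res_\eta D$. If $\kappa\ne0$ is a suffix weight of $D_1$, then $\eta+\kappa$ is one of $D$, so $\theta(\kappa)<0$. If $\kappa\neq0$ is a prefix weight of $D_2$, then $\eta-\kappa$ is a suffix weight of $D$, so $\theta(\kappa)>0$. Thus no $\kappa\ne0$ is both, and (P1) gives $\Res_\eta(D_1\circ D_2)=D_1\bt D_2$. Since $D$ is a quotient of $D_1\circ D_2$, and $\Res_\eta$ kills every proper submodule of $D_1\circ D_2$, we get (i).

Let $M$ be a self-extension such that $\Res_\eta M$ splits. A splitting gives a map $D_1\circ D_2\to M$ whose image surjects onto $D$. The restriction of this image is simple, so the image is not $M$. Hence $M$ splits.
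\end{proof}

We call the two images of $M$ its \emph{prefix component} and \emph{suffix component} at $\eta$. If $M$ is an $R^\La$-module, so is its prefix component, by Lemma \ref{lem:kun}.

The weights $\eps_i(D)\al_i$ and $\beta-\eps_i^*(D)\al_i$ are vertices. Iterating the first of these along a fixed sequence $i_1,i_2,\dots$, in which each letter occurs infinitely often, recovers the perfect basis property of \cite[\S8.2]{KKO14} in the following form. For any module, let $(m_1,m_2,\dots)$ be lexicographically maximal such that $(\dots,i_2^{m_2},i_1^{m_1})$ is one of its words. This \emph{extremal word} determines a simple module up to shift, so the characters of simple modules are linearly independent. For a simple module its word space has dimension $\prod m_k!$. By (P1) the same holds for a convolution product of simple modules. Therefore
\begin{equation}\label{eq:ext}
\parbox{0.82\textwidth}{a convolution product of simple modules has exactly one composition factor containing its extremal word.}
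\end{equation}

\subsection{Non-extremal restrictions}
Let $J\subset I$, and let $Y$ be a simple $R(\beta_1)$-module with $\eps_k(Y)=0$ for all $k\in J$. Let $V$ be an $R(\eta)$-module with $\eta$ supported on $J$. Then $\Res_\eta(Y\circ V)=Y\bt V$. For a module of weight $\beta_1+\eta$, we call $\Res_\eta$ of it its \emph{top part}.

Let $\Phi(V)$ be the quotient of $Y\circ V$ by the largest submodule with zero top part. The functor $\Phi$ commutes with direct sums. The module $\Phi(V)$ is characterized by three properties: its top part is $Y\bt V$, it is generated by its top part, and every nonzero submodule has nonzero top part.

\begin{lemma}\label{lem:phi}
If $\kappa$ is supported on $J$, then $E_\kappa\Phi(V)\simeq\Phi(E_\kappa V)$, naturally in $V$.
\end{lemma}

\begin{proof}
It suffices to treat $\kappa=\al_k$. No word of $Y$ ends in $k$, so $E_k(Y\circ V)=Y\circ E_kV$. This gives the first two properties for $E_k\Phi(V)$.

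Let $K$ be the largest submodule of $E_k\Phi(V)$ with zero top part. Let $n$ and $n_1$ be the heights of $\beta_1+\eta$ and $\beta_1$. The space $K$ is stable under $x_n$, so the submodule of $\Phi(V)$ that it generates is $\sum_{a\le n}\tau_a\cdots\tau_{n-1}K$. The terms with $a>n_1$ have zero top part, because $K$ has. The top part of a term with $a\le n_1$ lies in
\[
R(\beta_1)\,e(\beta_1,\eta)\,\tau_{n_1}\cdots\tau_{n-1}K .
\]
The vectors in $e(\beta_1,\eta)\tau_{n_1}\cdots\tau_{n-1}K$ belong to words with the letter $k$ in position $n_1$, and $Y\bt V$ has no such word. So $K$ generates a submodule with zero top part, and $K=0$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $M$ be an even self-extension of a simple module $D$. Let $\eta$ be a vertex supported on $J$, with $\Res_\eta D=Y\bt X$ and $Y$ as above. Assume that the prefix component of $M$ splits, and let $N$ be its suffix component. If $E_\kappa N$ has a direct summand which is a nonsplit self-extension of a simple module, then so has $E_\kappa M$.
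\end{proposition}

\begin{proof}
We have $\Res_\eta M=Y\bt N$, and both composition factors of $M$ have nonzero top part. Hence $M\simeq\Phi(N)$ and $D\simeq\Phi(X)$.

Let $N'$ be the given summand. By Lemma \ref{lem:phi}, $M'=\Phi(N')$ is a direct summand of $E_\kappa M$, so it is free over $A$. The module $M'/tM'$ is generated by its top part $Y\bt(N'/tN')$, which is simple. It is also a direct summand of $E_\kappa D\simeq\Phi(E_\kappa X)$, so each of its nonzero submodules has nonzero top part. Thus $M'/tM'$ is simple. The self-extension $M'$ is nonsplit because its top part $Y\bt N'$ is.
\end{proof}

\section{Rank one}

Fix $i\in I$ and put $H_m=R(m\al_i)$. This is the nilHecke algebra if $i\ne0$, and the odd nilHecke algebra if $i=0$. It acts on the algebra $\Pol_m$ generated by $x_1,\dots,x_m$. Put $O_m=\bigcap_a\ker\tau_a\subset\Pol_m$, and let
\[
\sigma_r=\sum_{a_1<\dots<a_r}\tilde x_{a_1}\cdots\tilde x_{a_r},
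\]
where $\tilde x_a=x_a$ for $i\ne0$ and $\tilde x_a=(-1)^{a-1}x_a$ for $i=0$.

The following facts are classical for $i\neq0$, and are proved in \cite[\S2]{EKL14} for $i=0$. The algebra $O_m$ is generated by $\sigma_1,\dots,\sigma_m$. The monomials $x_1^{a_1}\cdots x_m^{a_m}$ with $a_b\le m-b$ form a basis of $\Pol_m$ as a right $O_m$-module, and $H_m=\End_{O_m}(\Pol_m)$. The image of $\tau_a$ on $\Pol_m$ equals its kernel. For $i=0$, the defining relations of $O_m$ have linear terms only in odd parity, where they give $2\sigma_{2r+1}=\sigma_1\sigma_{2r}+\sigma_{2r}\sigma_1$ for $r\ge1$.

So $\Pol_m\otimes_{O_m}-$ is an equivalence from $O_m$-modules to $H_m$-modules. The anti-involution fixing all $x_a$ and $\tau_a$ preserves $O_m$. Applying it, we see that $V\mapsto\overline V=V/\sum_a\tau_aV$ is an equivalence in the opposite direction. We put $y_a=x_a^2$ for $i=0$ and $y_a=x_a$ otherwise. Symmetric polynomials in the $y_a$ are central in $H_m$.

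\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(i)] $\Ext^{d,\epsilon}(L(i^m))$ has dimension at most one. It is nonzero exactly when $d=2d_i\rho$ with $1\le\rho\le m$ and one of the following holds: $i\ne0$ and $\epsilon=0$; or $i=0$, $\epsilon=0$ and $\rho$ is even; or $i=0$, $\epsilon=1$ and $\rho=1$.
\item[(ii)] On $L(i^m)$ we have $x_1^m=0$ and $x_1^{m-1}\ne0$. On a nonsplit self-extension $N$ of degree $2d_i\rho$, we have $x_1^{m+\rho-1}\ne0$. If $N$ is even, then $x_1$ is a root of $u^m+c\,t\,u^{m-\rho}$ for some $c\in\kk^\times$. The same statements hold for $x_m$.
\item[(iii)] If $N$ is even and nonsplit, so is the self-extension $L(i^b)\circ N$ of $L(i^{b+m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Self-extensions correspond to linear forms on $O_m^+/(O_m^+)^2$, where $O_m^+$ is the augmentation ideal. This gives (i).

Write $N=\Pol_m\otimes_{O_m}N_0$, where $N_0$ has a basis $v,\sigma_\rho v$. A telescoping sum gives $\sum_{r}(-1)^rx_1^{m-r}\sigma_r=0$. Hence $x_1^m\otimes v=\pm x_1^{m-\rho}\otimes\sigma_\rho v$, and so
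\[
x_1^{m+\rho-1}\otimes v=\pm x_1^{m-1}\otimes\sigma_\rho v\ne0 .
\]
The other claims about $x_1$ follow because $x_1$ supercommutes with $x_2,\dots,x_m$. For $x_m$, apply the flip.

Finally, (P1) gives $\overline{L(i^b)\circ N}=\overline{L(i^b)}\otimes\overline N$. On this space $\sigma_\rho$ acts by $\pm1\otimes\sigma_\rho\ne0$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:bound}
Let $M$ be a nonsplit self-extension of a simple module $D$ over $R^\La(\beta)$, and let $m=\eps_i(D)>0$. Suppose that the prefix component of $M$ at $m\al_i$ splits. Then $M$ has degree $2d_i\rho$, where
\[
1\le\rho\le m+\lan h_i,\La-\beta\ran .
\]
\end{lemma}

\begin{proof}
We have $\Res_{m\al_i}M=D'\bt N$, with $E_iD'=0$ and $N$ nonsplit. So the degree is $2d_i\rho$ with $\rho\ge1$.

Let $n$ be the height of $\beta-m\al_i$, and put $\lambda=\lan h_i,\La-\beta\ran+2m$. By (P3), $E_iF_iD'$ is a sum of shifts of $D'$ in degrees $0,2d_i,\dots,2d_i(\lambda-1)$. Hence $x_{n+1}^\lambda$ kills it. For homogeneous $v\in N$, adjunction turns the embedding $D'\bt v\subset E_i^mM$ into a map from a shift of $F_iD'$ to $E_i^{m-1}M$. Thus $x_{n+1}^\lambda$ kills $D'\bt v$, which means that $x_1^\lambda N=0$. Lemma \ref{lem:one}(ii) now gives $\lambda\ge m+\rho$.
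\end{proof}

The next proposition makes every even self-extension at the odd vertex visible to symmetric polynomials in the squares, provided that only half of the variables are used.

\begin{proposition}\label{prop:wedge}
Let $N$ be a nonsplit even self-extension of $L(0^a)$. Put $s=\lfloor a/2\rfloor$ and $Z=\kk[y_1,\dots,y_s]^{\mathfrak S_s}$. As a $Z\otimes A$-module, $N$ has a direct summand which is free of rank one over $A$, and on which the augmentation ideal of $Z$ acts nontrivially.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:one}, $N$ is killed by $\chi(x_1)$, where $\chi(u)=u^a+ctu^{a-2r}$ with $c\ne0$ and $1\le r\le s$. Put
\[
\mathcal P=\Pol_s\otimes A,\qquad P=\mathcal P/H_s\,\chi(x_1)\mathcal P .
\]
By (P4), $\dim R^{a\La_0}(s\al_0)=s!\,a!/(a-s)!$. Since $H_s$ is a sum of $s!$ shifts of $\Pol_s$, we get $\dim P/tP=a!/(a-s)!$.

Write $N=\Pol_a\otimes_{O_a}N_0$, with $v$ a generator of $N_0$. Consider the $(a-s)!$ vectors $x_{s+1}^{b_{s+1}}\cdots x_a^{b_a}\otimes v$ with $b_k\le a-k$. They generate $N$ over $H_s\otimes A$ and are killed by $\tau_1,\dots,\tau_{s-1}$. So $N$ is a quotient of a sum of $(a-s)!$ shifts of $P$. Since $\dim N=2\,a!$, it equals this sum. As a $Z\otimes A$-module, $P$ is in turn a sum of shifts of $\overline P$. It therefore suffices to find the summand in $\overline P$.

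We have $H_s=\Pol_s+\sum_b\tau_bH_s$, and $\chi(x_1)\mathcal P$ is a two-sided ideal of $\mathcal P$. Hence
\[
\overline P=\mathcal P\Big/\Bigl(\chi(x_1)\mathcal P+\sum_{b<s}\tau_b\mathcal P\Bigr).
\]
Decompose $\mathcal P$ according to the number of odd exponents in a monomial. This decomposition is stable under $Z\otimes A$. The subspace $\chi(x_1)\mathcal P$ is compatible with it, because the two exponents in $\chi$ have the same parity.

The subspace $\tau_b\mathcal P$ is compatible too. It is the product of $O_2$, in the variables $x_b,x_{b+1}$, with the algebra generated by the other variables. The algebra $O_2$ is generated by the anticommuting elements $x_b-x_{b+1}$ and $x_bx_{b+1}$, whose squares are $y_b+y_{b+1}$ and $-y_by_{b+1}$. So its even part is
\[
\kk[y_b,y_{b+1}]^{\mathfrak S_2}\oplus x_bx_{b+1}\,\kk[y_b,y_{b+1}]^{\mathfrak S_2},
\]
while every monomial in its odd part has exactly one odd exponent.

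Now take the summand of $\overline P$ in which all $s$ exponents are odd. Put $\chi_1(u)=u^s+ctu^{s-r}$, so that $\chi(u)$ is $\chi_1(u^2)$ or $u\chi_1(u^2)$. After removing the factor $x_1\cdots x_s$, this summand is the quotient of $A[y_1,\dots,y_s]$ by the multiples of $\chi_1(y_1)$ and by the polynomials symmetric in some pair $y_b,y_{b+1}$. It is therefore
\[
\textstyle\bigwedge^s_A\bigl(A[y]/(\chi_1(y))\bigr),
\]
which is free of rank one. On it, $\prod_b(u-y_b)$ acts by the determinant of $u-y$, which is $\chi_1(u)\ne u^s$.
\end{proof}

\section{Rank two}

In this section $i,j$ are adjacent vertices with $(i,j)\ne(\ell-1,\ell)$, and all weights are supported on $\{i,j\}$.

For each word $\nu$ in the table below, we define a simple module $L(\nu)$. Take the outer tensor product of the modules $L(k^m)$ attached to the runs of equal letters in $\nu$, and let each $\tau_a$ joining two runs act by zero. The relations hold because $x_1^2$ and $x_2^2$ kill $L(k^2)$, and because the only subword of the form $(k,k',k)$ that occurs is $(0,1,0)$.
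\[
\begin{array}{c|c|ccc}
\text{Case}&(a_{ij},a_{ji})&B&G&C\\ \hline
\mathrm{I}&(-1,-1)&&L(ji)&\\
\mathrm{II}&(-2,-1)&L(iji)&L(jii)&L(ji)\\
\mathrm{III}&(-1,-2)&L(ijji)&L(ji)&L(jji)
\end{array}
\]
In Case II we have $(i,j)=(0,1)$, and in Case III the vertex $i$ is even. Powers of modules are convolution powers. The following lemma parallels the familiar description of dual canonical bases in rank two.

\begin{lemma}\label{lem:class}
Up to shift, the simple modules $X$ with $\eps_j(X)=0$ are $G^b\circ L(i^a)$ in Case {\rm I}. In Cases {\rm II} and {\rm III} they are
\[
B^g\circ G^b\circ L(i^a)\quad\text{and}\quad B^g\circ G^b\circ C^a\qquad(g,b,a\ge0).
\]
\end{lemma}

\begin{proof}
Consider Cases II and III, and fix a weight $\beta$. The weight of $B$ is a multiple of $\wt G$, while $\al_i$ and $\wt C$ lie on opposite sides of this ray. So the listed products of weight $\beta$ have the same last factor and are distinguished by $g$. Call them $Z_g$.

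Their characters lie in the space of linear forms on $U^+_\beta$ that vanish on $U^+e_j$. By the Poincar\'e--Birkhoff--Witt theorem, the dimension of this space is the number of ways to write $\beta$ as a sum of the roots $\al_i$, $\wt G$ and $\wt C$. Since $\wt B=\al_i+\wt C$, this is the number of the $Z_g$.

As $g$ increases, $\eps_i^*(Z_g)$ strictly increases and $\eps_j^*(Z_g)$ strictly decreases. So the $\ch Z_g$ form a basis. Moreover, if $\ch V=\sum c_g\ch Z_g$, then $\eps_i^*(V)=\eps_i^*(Z_g)$ for the largest $g$ with $c_g\ne0$, and $\eps_j^*(V)=\eps_j^*(Z_g)$ for the smallest one. It follows that every composition factor of $Z_g$ has character proportional to $\ch Z_g$. By \eqref{eq:ext}, $Z_g$ is simple. Linear independence of characters shows that there are no other simple modules with $\eps_j=0$.

In Case I the space of forms has dimension at most one, and the same argument applies.
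\end{proof}

Now consider Cases II and III, and put $n=-a\,a_{ji}$. At the vertex $a\al_i$, the module $C^a$ restricts to $L(j^n)\bt L(i^a)$. For an even self-extension $N$ of $C^a$, let $N_j$ and $N_i$ be its components at this vertex.

\begin{lemma}\label{lem:C}
The map $N\mapsto N_i$ is a bijection $\Ext^{d,0}(C^a)\to\Ext^{d,0}(L(i^a))$. In Case {\rm III}, if $N$ is nonsplit, then so is $N_j$.
\end{lemma}

\begin{proof}
On $e(j^ni^a)N$, move the last letter $j$ to the end and back. No word of $N$ ends in $j$, so the relation for $\tau^2$ gives
\begin{equation}\label{eq:res}
\textstyle\prod_{b=n+1}^{n+a}\bigl(x_n^{-a_{ji}}-y_b\bigr)=0 .
\end{equation}
If $N_i$ splits, this reads $x_n^n=0$, and $N_j$ splits by Lemma \ref{lem:one}(ii). By Lemma \ref{lem:vertex}, the map is injective.

In Case III, suppose that $N_j$ splits and $N_i$ does not. Then \eqref{eq:res} reads $t\,x_n^{n-2\rho}=0$, where $d=2d_i\rho$. This contradicts Lemma \ref{lem:one}(ii).

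For surjectivity, let $V$ be a nonsplit even self-extension of $L=L(i^a)$. Regard it as an $R^\La$-module, with $\lan h_j,\La\ran=0$ and $\lan h_i,\La\ran$ large. By (P3) and the Krull--Schmidt theorem, we have, as ungraded modules,
\[
E_jF_j^kV\simeq(F_j^{k-1}V)^{\oplus k(n-k+1)}\quad(1\le k\le n),\qquad E_j^nF_j^nV\simeq V^{\oplus(n!)^2},
\]
and likewise for $L$.

Every composition factor of $F_j^{\{n\}}L$ has $h_j$-weight $-n$, so it is not killed by $E_j^n$. Since $\dim E_j^nF_j^{\{n\}}L=n!\,a!$, there is only one such factor. Thus $F_j^{\{n\}}V$ is an even self-extension of a simple module. It is nonsplit, because $E_j^nF_j^nV$ is not semisimple. None of its words begins with $j$, so by Lemma \ref{lem:class} its flip is a self-extension of a shift of $C^a$. Surjectivity now follows from Lemma \ref{lem:one}(i).
\end{proof}

\begin{proposition}\label{prop:summand}
Let $N$ be a nonsplit even self-extension of $C^a$. Put $s=s'=\lfloor a/2\rfloor$ in Case {\rm II}, and $(s,s')=(2a,0)$ in Case {\rm III}. Then the $R(s\al_j)$-module $e(j^s,i^{s'},*)N$ has a direct summand which is a nonsplit self-extension of $L(j^s)$.
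\end{proposition}

\begin{proof}
In Case III this is Lemma \ref{lem:C}. In Case II, put
\[
W_0=e(1^a0^a)N,\qquad W=e(1^s0^s1^{a-s}0^{a-s})N .
\]
On both spaces, write $u_b$ for the operator $x$ on the $b$-th letter $1$, and $y_b$ for its square on the $b$-th letter $0$.

The module $N$ is generated by $W_0$. By (P1) we have $W=\tau_wW_0$, where $w$ is the shuffle that moves the last $a-s$ letters $1$ past the first $s$ letters $0$. The operator $\tau_w$ commutes with all $u_b$ and $y_b$.

No word of $C^a$ begins with $1^{s-1}0^s$ or ends in $1$. Arguing as for \eqref{eq:res}, we obtain on $W$ the relations
\[
\textstyle\prod_{b\le s}(u_s-y_b)=0,\qquad\prod_{b>s}(u_a-y_b)=0 .
\]
So $u_s$ is a root of $\prod_{b\le s}(u-y_b)-\prod_{b\le s}(u-u_b)$. This polynomial in $u$ has degree less than $s$, and its coefficients commute with the action of $R(s\al_1)$. The elements $1,u_s,\dots,u_s^{s-1}$ are part of a basis of $\kk[u_1,\dots,u_s]$ over the symmetric polynomials, so these coefficients vanish on $W$. The second relation is treated in the same way. Thus
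\begin{equation}\label{eq:uy}
f(u_1,\dots,u_a)=f(y_1,\dots,y_a)\ \text{ on $W$, for all }f\in Z',
\end{equation}
where $Z'$ is the ring of $\mathfrak S_s\times\mathfrak S_{a-s}$-invariant polynomials.

Let $W_1\subset W_0$ be the common kernel of the crossings of the letters $1$. Then $W_0=\kk[u_1,\dots,u_a]W_1$. As an $R(a\al_0)$-module, $W_1$ is a shift of $N_i$, which is nonsplit by Lemma \ref{lem:C}. By \eqref{eq:uy}, $\tau_w$ induces a surjection
\[
\kk[u_1,\dots,u_a]\otimes_{Z'}W_1\longrightarrow W,
\]
where $Z'$ acts on $W_1$ through the $y_b$. The source has dimension $2\,a!\,s!\,(a-s)!$. Counting shuffles of $a$ copies of the word $10$ gives the same dimension for $W$. So the map is bijective.

Hence, as a module over $\kk[u_1,\dots,u_s]^{\mathfrak S_s}\otimes A$, the space $W$ is a sum of shifts of $N_i$, with the action of Proposition \ref{prop:wedge}. It therefore has a summand of rank one over $A$ with nontrivial action. The algebra $R(s\al_1)$ is a matrix algebra over these symmetric polynomials, so the Krull--Schmidt theorem gives the required summand of the $R(s\al_1)$-module $W$. Finally, $W$ is a direct summand of $e(1^s,0^s,*)N$.
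\end{proof}

\begin{definition}
An even self-extension $N$ of a simple module is \emph{primitive} if it is nonsplit and if, for every $\kappa\ne0$, no direct summand of $E_\kappa N$ is a nonsplit self-extension of a simple module.
\end{definition}

By Lemma \ref{lem:kun}, the prefix component of a primitive self-extension at a nonzero vertex splits.

\begin{theorem}\label{th:two}
Let $X$ be a simple module of weight $\beta\in\Z_{\ge0}\al_i+\Z_{\ge0}\al_j$ with $\eps_j(X)=0$. If $X$ has a primitive self-extension, then $\beta\in\Z\al_i$.
\end{theorem}

\begin{proof}
Suppose that $N$ is primitive and $\beta\notin\Z\al_i$. Put $m^*=\eps_i^*(X)$. The prefix component of $N$ at $\beta-m^*\al_i$ splits. So $N$ is a quotient of $L(i^{m^*})\circ N'$, where no word of $N'$ begins with $i$. Hence $x_1^{m^*}$ kills $e(i,*)N$, and $N$ is an $R^\La$-module for some $\La$ with $\lan h_i,\La\ran=m^*$.

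By Lemma \ref{lem:bound}, the degree of $N$ is $d=2d_i\rho$ with
\[
1\le\rho\le\eps_i(X)+\eps_i^*(X)-\lan h_i,\beta\ran .
\]
The right-hand side is the jump invariant of \cite{LV11}, and it is additive on convolution products. It equals $0$ on $B$, $G$ and $L(i)$, and $1$ on $C$. By Lemma \ref{lem:class}, we are in Case II or III, and
\[
X=B^g\circ G^b\circ C^a\qquad\text{with }a\ge\rho .
\]
By Lemmas \ref{lem:one}(i) and \ref{lem:C}, there is a nonsplit even self-extension $N_C$ of $C^a$ of degree $d$. Put $N^\sharp=B^g\circ G^b\circ N_C$. This is an even self-extension of $X$.

We first show that $N^\sharp$ is nonsplit and not primitive. Let $s,s'$ be as in Proposition \ref{prop:summand}. Put
\[
U=\begin{cases}e(j^{b+s},i^{g+2b+s},*)N^\sharp&\text{in Case II},\\ e(j^{b+s},*)N^\sharp&\text{in Case III}.\end{cases}
\]
In Case II, suppose that $b'\le b$ of the factors $G$ contribute their letter $j$ to the first block. Then the second block can receive at most $g+2b'+(b+s-b')$ letters $i$, which forces $b'=b$. In Case III the first block is as long as possible. In both cases the Mackey filtration has one nonzero term. So the $R((b+s)\al_j)$-module $U$ is a sum of shifts of $L(j^b)\circ e(j^s,i^{s'},*)N_C$.

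By Proposition \ref{prop:summand} and Lemma \ref{lem:one}(iii), $U$ has a direct summand which is a nonsplit self-extension of $L(j^{b+s})$. This is a summand of $E_\kappa N^\sharp$ for some $\kappa\ne0$. Thus $N^\sharp$ is not primitive. It is also nonsplit: otherwise $E_\kappa N^\sharp\simeq E_\kappa X\otimes A$, whose indecomposable summands are, by the Krull--Schmidt theorem, of the form $V\otimes A$.

Next we compare $N$ with $N^\sharp$. The suffix weights of $X$ lie in the cone spanned by $\al_i$ and $\wt C$. The largest one on the ray of $\wt C$ is $\eta=(g+a)\wt C$, so $\eta$ is a vertex. The Mackey filtration again has one nonzero term, and
\[
\Res_\eta N^\sharp\simeq\bigl(L(i)^g\circ G^b\bigr)\bt\bigl(C^g\circ N_C\bigr).
\]
So the prefix components of both $N^\sharp$ and $N$ at $\eta$ split. By Lemma \ref{lem:vertex}, the classes with this property embed into $\Ext^{d,0}(C^{g+a})$. This space has dimension at most one, by Lemmas \ref{lem:one} and \ref{lem:C}. Hence $N\simeq N^\sharp$ after rescaling $t$, a contradiction.
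\end{proof}

\section{The level one superalgebras}

Put $\df(\beta)=(\La_0|\beta)-\frac12(\beta|\beta)$, where $(\La_0|\al_i)=\delta_{i,0}$.

\begin{theorem}\label{th:main}
Let $D$ be a simple $R^{\La_0}(\beta)$-module, and take extensions over $R^{\La_0}(\beta)$.
\begin{enumerate}
\item[(i)] $\Ext^{d,0}(D)=0$ for all $d$.
\item[(ii)] $\Ext^{d,1}(D)=0$ for $d\ne2$, and $\dim\Ext^{2,1}(D)\le\frac12\df(\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M$ be a nonsplit even self-extension of $D$, with the height of $\beta$ minimal. Then $\beta\ne0$. The modules $E_\kappa M$ are $R^{\La_0}$-modules, so $M$ is primitive.

\smallskip\noindent
\emph{Step 1. There is exactly one $i$ with $\eps_i(D)>0$.}
Suppose that $\eps_i(D)>0$ and $\eps_k(D)>0$, where $i\ne k$. We may assume that $i\ne0$. The suffix component of $M$ at $\eps_i(D)\al_i$ is nonsplit, so some $\sigma_\rho$ acts nontrivially on it.

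Let $z\in R(\beta)$ act on each $e(\nu)$ by the $\rho$-th elementary symmetric polynomial in the $x_a$ with $\nu_a=i$. This element is central, so it acts on $M$ by a multiple of $t$. Both of our prefix components split. Restricting to $\eps_i(D)\al_i$ shows that the multiple is nonzero, while restricting to $\eps_k(D)\al_k$ shows that it is zero. This is a contradiction.

\smallskip\noindent
\emph{Step 2. If $j\ne i$ and $(i,j)\ne(\ell-1,\ell)$, then no word of $D$ ends in $j\,i^k$ for any $k\geq0$.}
If $i$ and $j$ are not adjacent, their crossings are invertible, and such a word would produce one ending in $j$.

Suppose that they are adjacent. Choose $\theta$ positive and generic on $\al_i,\al_j$, and very negative on the other simple roots. It selects a vertex $\eta\ne0$ supported on $\{i,j\}$. Write $\Res_\eta D=Y\bt X$. Then $\eps_i(Y)=\eps_j(Y)=0$ and $\eps_j(X)=0$. By Lemma \ref{lem:vertex} and Proposition \ref{prop:descent}, the suffix component of $M$ at $\eta$ is primitive. Theorem \ref{th:two} gives $\eta\in\Z\al_i$. Since $D$ is a quotient of $Y\circ X$, the claim follows.

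If $i\ne\ell-1$, Step 2 gives $\beta\in\Z\al_i$. Then $R^{\La_0}(\beta)$ is $\kk$ or $0$, and has no self-extensions. So $i=\ell-1$.

\smallskip\noindent
\emph{Step 3. The case $i=\ell-1$.}
Put $j=\ell-2$ and $\mu=\La_0-\beta$. Let $v=[D]$, a vector of weight $\mu$ in the integrable $\mathfrak g$-module of (P4). By Steps 1 and 2,
\[
e_kv=0\quad(k\ne i),\qquad[e_j,e_i]\,v=0 .
\]
If $f_iv=0$, then $\eps_i(D)=-\lan h_i,\mu\ran$ by $\mathfrak{sl}_2$-theory, contrary to Lemma \ref{lem:bound}. So $v'=f_iv$ is nonzero. Let $\mu'=\mu-\al_i$ be its weight.

The vector $v'$ is killed by $e_k$ for $k\ne i$. It is also killed by $[e_j,e_i]$, because $[[e_j,e_i],f_i]$ is a multiple of $e_j$. The element $[e_j,e_i]$ is a root vector for the real root $s_i\al_j$, whose coroot is $h'=h_j-a_{ji}h_i$. Integrability gives
\[
\lan h_k,\mu'\ran\ge0\ \ (k\ne i),\qquad\lan h',\mu'\ran\ge0,\qquad\lan h_\ell,\mu'\ran=\lan h_\ell,\mu\ran+1\ge1 .
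\]
The central element $c=h_0+2h_1+\dots+2h_\ell$ satisfies $\lan c,\mu'\ran=\lan c,\La_0\ran=1$. On the other hand,
\[
c=\begin{cases}h'+2h_\ell&\text{if }\ell=2,\\ h_0+2(h_1+\dots+h_{\ell-3})+2h'+2h_\ell&\text{if }\ell\ge3.\end{cases}
\]
So $\lan c,\mu'\ran\ge2$. This contradiction proves (i).

\smallskip
(ii) We use induction on the height, the case $\beta=0$ being clear. Choose $i$ with $m=\eps_i(D)>0$. Put $\varphi=m+\lan h_i,\La_0-\beta\ran$, which is nonnegative by (P4). Write $\Res_{m\al_i}D=D'\bt L(i^m)$.

By Lemmas \ref{lem:vertex}, \ref{lem:one} and \ref{lem:bound}, the kernel of $\Ext^{d,1}(D)\to\Ext^{d,1}(D')$ has dimension at most one. It vanishes unless $i=0$, $d=2$ and $\varphi\ge1$. We have
\[
\df(\beta)-\df(\beta-m\al_i)=d_i\,m\,\varphi\ge0 .
\]
For $i=0$, the sum $m+\varphi$ is odd, so $m\varphi\ge2$ whenever $\varphi\ge1$. The assertion follows.
\end{proof}

Odd self-extensions do occur.

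\begin{example}\label{ex:odd}
Let $\nu$ be the concatenation of $k\ge1$ copies of the word $(0,1,\dots,\ell,\dots,1,0)$. Its length is $n=k(2\ell+1)$. Take the outer tensor product of the simple modules attached to the runs of $\nu$, and let the crossings between runs act by zero. As in Section 4, this is a simple $R^{\La_0}$-module.

Now replace the last factor $L(0)$ by $\kk[x_n]/(x_n^2)$. The relations still hold: the operator $x_n$ enters the relation for $\tau_{n-1}^2$ only through $x_n^2$, and $\nu$ has no subword $(0,1,0)$. The result is an odd self-extension of degree $2$. It is nonsplit because $x_n\ne0$ on it.
\end{example}

\section{Double covers}

Let $\kk$ have characteristic $p=2\ell+1\ge5$, and let $n\ge2$. Let $\mathcal T_n$ be the spin part of $\kk\tS_n$, viewed as a superalgebra. Its even part is the spin part of $\kk\tA_n$. Let $\mathcal C_m$ be the Clifford superalgebra on $m$ generators, and put $\delta=2\al_0+\dots+2\al_{\ell-1}+\al_\ell$.

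We use the following consequence of \cite[\S\S3, 5]{KKT16}; see also \cite{KL22}. Let $\mathcal B$ be a superblock of $\mathcal T_n$ of weight $w$. Then there is $\beta=\beta_0+w\delta$, with $\La_0-\beta_0$ in the Weyl group orbit of $\La_0$, such that $\mathcal B$ is Morita superequivalent to $R^{\La_0}(\beta)$ or to $R^{\La_0}(\beta)\otimes\mathcal C_1$. Note that $\df(\beta)=w(\La_0|\delta)=2w$.

\begin{theorem}\label{th:groups}
Let $G$ be $\tS_n$ or $\tA_n$, and let $D$ be an irreducible spin $\kk G$-module in a block of weight $w$.
\begin{enumerate}
\item[(a)] If $D\not\simeq D^{\rm a}$, then $\Ext^1_G(D,D)=0$.
\item[(b)] $\dim\Ext^1_G(D,D^{\rm a})\le w$.
\item[(c)] If $p$ divides $n$, then one of $\tS_n$ and $\tA_n$ has a self-associate irreducible spin module with a nonsplit self-extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R=R^{\La_0}(\beta)$. In this proof, $\Mod$ denotes ungraded modules, and $\Mod_{\rm super}$ denotes supermodules without $\Z$-grading, with even maps.

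The superalgebra $\mathcal B$ contains an odd unit, so $\Mod(\mathcal B_{\bar0})\simeq\Mod_{\rm super}(\mathcal B)$. We also have $\Mod(R\otimes\mathcal C_1)\simeq\Mod_{\rm super}(R)$ and $\Mod_{\rm super}(R\otimes\mathcal C_1)\simeq\Mod(R)$ \cite[\S2]{KKT16}. Hence one of the categories $\Mod(\mathcal B)$ and $\Mod(\mathcal B_{\bar0})$ is equivalent to $\Mod_{\rm super}(R)$, and the other to $\Mod(R)$. Under these equivalences, taking associates corresponds to $\Pi$.

Since $R$ is finite-dimensional, its simple supermodules admit $\Z$-gradings. By (P2), no simple object of $\Mod_{\rm super}(R)$ is fixed by $\Pi$, while every simple object of $\Mod(R)$ is. So $D$ comes from a simple graded supermodule $S$, and there are two cases.

If $D\not\simeq D^{\rm a}$, then the category is $\Mod_{\rm super}(R)$, and
\[
\Ext^1_G(D,D)=\bigoplus_d\Ext^{d,0}(S),\qquad\Ext^1_G(D,D^{\rm a})=\bigoplus_d\Ext^{d,1}(S).
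\]
If $D\simeq D^{\rm a}$, then the category is $\Mod(R)$, and $\Ext^1_G(D,D)=\bigoplus_{d,\epsilon}\Ext^{d,\epsilon}(S)$.

Theorem \ref{th:main} now gives (a) and (b), and Example \ref{ex:odd} gives (c).
\end{proof}

The assumption $\ell\ge2$ is used throughout Sections 4 and 5. For $p=3$ the diagram is itself of rank two and of affine type, and our argument does not decide whether (a) holds.

\end{document}
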